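# Random-Mass Dirac Fermions with Long-Range Correlations: Dyson Singularity and Localization Lengths

Claude

*Autonomous unpublished manuscript*

**Abstract.** One-dimensional Dirac fermions with a long-range correlated random mass are studied near the band center. We prove asymptotic formulas, prefactors included, for the integrated density of states and for the typical and mean localization lengths, the latter being defined by the average transmission. For a Gaussian mass with correlation $|x|^{-\alpha}$, $0<\alpha<1$, and a regular spectrum, the two lengths diverge as $|\ln E|^{\alpha/(2-\alpha)}$ and $|\ln E|^{2/(2-\alpha)}$. The density of states and the typical length in an energy slice are also obtained for non-Gaussian masses, including telegraphic ones. It follows that there is no band of extended states around $E=0$, and that the power of $E$ fitted in earlier numerical work is not the asymptotic law. We also locate the mobility edge created by a weak imaginary vector potential.

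## I. Introduction

In one dimension even weak disorder normally localizes every state. A standard exception is the random-mass Dirac fermion (RMDF), which describes the low-energy states of random hopping chains and random spin chains. For a white-noise mass, its integrated density of states has the Dyson singularity $N(E)\propto|\ln E|^{-2}$ [1]. The typical localization length diverges as $\xi_t\propto|\ln E|$ [2]. The mean length, which is governed by rare samples, diverges as $\xi_m\propto|\ln E|^2$ [3].

Takeda and Ichinose [4] asked how correlations of the mass change the two lengths. They studied telegraphic masses numerically, using the imaginary vector potential of Hatano and Nelson [5]. Exponential correlations left the white-noise laws almost unchanged. For nearly periodic kinks they fitted $\xi_t\propto\lambda^{0.8}$, where $\lambda$ is the correlation length. They expected a mobility edge for suitable long-range correlations. Their later simulations with correlation $|x|^{-\alpha}$ found none, and suggested $\xi_t\propto E^{-0.5}$ [6]. For the related quantum Ising chain, Rieger and Iglói [7] had obtained the relation $|\ln E|\propto L^{1-\alpha/2}$ between energy and length by a scaling argument.

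The rigorous asymptotic formulas known to us concern disorder whose integral behaves as a Brownian motion. Kotowski and Virág [8] proved the Dyson law for independent or weakly dependent hoppings. De Moor, Sadel and Schulz-Baldes [9] proved the law for $\xi_t$, with its prefactor, for independent disorder. At imaginary energy the model becomes a random-field Ising chain, for which precise results also assume independence [10].

Here we go beyond the Brownian class, and we treat the mean length as well. Let $\ell$ be the length over which $\int m\,dx$ fluctuates by $|\ln E|$. Suppose that it grows as $|\ln E|^{1/H}$ with $0<H<1$, up to a slowly varying factor. For Gaussian masses we prove that, as $E\to0$,

$$
N(E)\sim\frac{1-H}{2H}\,\frac{c_H}{\ell},\qquad
\xi_t(E)\sim\frac{\ell}{c_H|\ln E|},\qquad
\xi_m(E)\sim\frac{\ell}{2^{1/H}\kappa_H}. \tag{1}
$$

The sign $\sim$ means that the ratio tends to one. The numbers $c_H$ and $\kappa_H$ are constants of fractional Brownian motion (FBM), with $c_{1/2}=1$ and $\kappa_{1/2}=\pi^2/8$. The length $\ell$ is the one predicted in Ref. [7].

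Section II sets up the transfer-matrix method (TMM) and obtains $N$ and the slice-averaged typical length for a general class of masses. The result is checked against the short-range case and applied to telegraphic masses. Section III obtains both lengths at every small energy for Gaussian masses. Section IV contains the conclusion.

Several ideas are borrowed. The picture in which only swings of $\int m\,dx$ larger than $|\ln E|$ matter comes from the strong-disorder renormalization group [11], and it also underlies Refs. [8,10]. We use a finite-volume form of the Thouless formula [12], and we average over resonances in the manner of Wegner and of Aizenman and Molchanov [13]. The main new step is the lower bound (25) on the transfer matrix at real energy. It needs no independence of distant regions and fails only with exponentially small probability.

## II. Model, TMM and truncated variation

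We use the Hamiltonian $-i\sigma^z(\partial_x+g)+m(x)\sigma^y$ and the components $\psi=(u,v)$ of Ref. [4]. The imaginary vector potential $g$ only multiplies solutions by $e^{-gx}$. At $g=0$ the Dirac equation is

$$
u'+mu=Ev,\qquad -v'+mv=Eu. \tag{2}
$$

With $W(x)=\int_0^x m$, $u=e^{-W}a$ and $v=e^{W}b$, it becomes

$$
a'=Ee^{2W}b,\qquad b'=-Ee^{-2W}a. \tag{3}
$$

This makes sense for every continuous $W$, so white noise is included. We assume that the increments of $W$ are stationary, ergodic and of mean zero.

The transfer matrix $T_L(E)$ maps $\psi(0)$ to $\psi(L)$ and has determinant one. We define

$$
\frac1{\xi_t}=\gamma(E)=\lim_{L\to\infty}\frac{[\ln\|T_L\|]_{\rm ens}}{L},\qquad
\frac1{\xi_m}=-\lim_{L\to\infty}\frac{\ln[\|T_L\|^{-2}]_{\rm ens}}{L}. \tag{4}
$$

The quantity $\|T_L\|^{-2}$ is the transmission probability within a factor of four. The second limit may be read as an upper or a lower limit, and our result holds for both. Since the numerical work uses energy slices, we also put $\bar\gamma(E)=E^{-1}\int_E^{2E}\gamma$. Finally, $N(E)$ is the limiting mean number of eigenvalues in $(0,E]$ per unit length, for the boundary conditions $u(0)=v(L)=0$.

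In this section the mass satisfies the following scaling condition.

**(S)** There is a function $\ell(h)$, regularly varying [14] at infinity with index $1/H>1$, such that the finite-dimensional distributions of
$$
X_h(t)=W(\ell(h)t)/h
$$
converge, as $h\to\infty$, to those of a process $Z\not\equiv0$. Moreover, for some $0<\beta<1/2$ and all large $h$, we have $[|X_h(t)|^p]_{\rm ens}\le C_pt^{\beta p}$ for all $p\ge1$ and $0\le t\le1$.

Put $\theta=\beta/2$, and let $\|f\|_{\theta,i}$ be the $\theta$-Hölder seminorm of $f$ on $I_i=[i,i+1]$. By Kolmogorov's criterion, each moment of $\|X_h\|_{\theta,i}$ is bounded in $h$. Hence $X_h\to Z$ in law for locally uniform convergence. The limit is centered and $H$-self-similar, with stationary increments.

From now on $E>0$ is small,
$$
\Gamma=|\ln E|,\qquad \ell=\ell(\Gamma),
$$
and $C,c$ are positive constants independent of $E$ and $L$.

We call $f(s)-f(t)$, with $s<t$, a fall of $f$. For a continuous $f$ on an interval $I$, let

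$$
D_h(f;I)=\sup\sum_i\big(f(s_i)-f(t_i)-h\big),\qquad V_h(f;I)=D_h(f;I)+D_h(-f;I). \tag{5}
$$

The supremum runs over finite, possibly empty, sequences $s_1<t_1<s_2<\cdots$ in $I$. Allowing $t_i=s_{i+1}$ does not change it. The quantity $V_h$ is Łochowski's truncated variation [15]. We need four elementary properties.

(a) For adjacent intervals, $0\le D_h(f;I\cup I')-D_h(f;I)-D_h(f;I')\le h$, because at most one pair straddles the common point.

(b) $D_h(-f;I)-D_h(f;I)$ differs from the increment of $f$ over $I$ by at most $h$. To see this, pass to the complementary intervals.

(c) $D_1(f;I_i)\le\|f\|_{\theta,i}^{1/\theta}$, because $y-1\le y^{1/\theta}$ for $y\ge0$.

(d) $D_1$ is continuous for uniform convergence. Indeed, $\sup|f-\tilde f|\le\epsilon$ gives $D_{1+2\epsilon}(f)\le D_1(\tilde f)\le D_{1-2\epsilon}(f)$, and $D_h(f)$ is finite and convex in $h>0$.

By (a)–(c), the following limits exist and are finite:

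$$
\nu(h)=\lim_{L\to\infty}\frac{[V_h(W;[0,L])]_{\rm ens}}L,\qquad
c_Z=\lim_{R\to\infty}\frac{[V_1(Z;[0,R])]_{\rm ens}}R. \tag{6}
$$

In both limits $V$ may be replaced by $2D$. We have $c_Z>0$ by superadditivity, since $Z(R)<-1$ has positive probability for large $R$. Property (a) also gives, for every $R$,
$$
0\le\frac{\nu(h)\ell(h)}h-\frac2R[D_1(X_h;[0,R])]_{\rm ens}\le\frac2R .
$$
By (d), and the uniform integrability supplied by (a) and (c), we may let $h\to\infty$ inside the average. Letting $R\to\infty$ afterwards yields

$$
\nu(h)\sim c_Z\,h/\ell(h). \tag{7}
$$

We first bound the transfer matrix from above. The function $D(x)=D_h(W;[0,x])$ is continuous and nondecreasing, and $D(t)\ge D(s)+W(s)-W(t)-h$ for $s<t$. Hence $G=W+D$ stays within $h$ of its running maximum $\bar G$, and $U=G-\bar G+h/2$ satisfies $|U|\le h/2$. At a complex energy $z$, the functions $\tilde u=e^Uu$ and $\tilde v=e^{-U}v$ obey
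$$
d\tilde u=-\tilde u\,d(\bar G-D)+ze^{2U}\tilde v\,dx,\qquad
d\tilde v=\tilde v\,d(\bar G-D)-ze^{-2U}\tilde u\,dx .
$$
The total variation of $\bar G-D$ is at most $\bar G(L)+D(L)\le W(L)+2D(L)+h$. Gronwall's inequality therefore gives

$$
\ln\|T_L(z)\|\le W(L)+2D_h(W;[0,L])+2h+|z|e^hL. \tag{8}
$$

Thus $\gamma(z)\le\nu(h)+|z|e^h$. Choosing $h=\Gamma-\ln\ell$, we find

$$
\sup_{|z|\le2E}\gamma(z)\le(c_Z+o(1))\,\Gamma/\ell. \tag{9}
$$

For the lower bound we iterate Eq. (3). The $vv$ element of the transfer matrix from $x$ to $y$ is $e^{W(y)-W(x)}b_{x,y}(z)$, where

$$
b_{x,y}(z)=\sum_{k\ge0}(-z^2)^k\int_{x<s_1<t_1<\dots<s_k<t_k<y}
\exp\Big(2\sum_i\big(W(s_i)-W(t_i)\big)\Big)\,ds\,dt . \tag{10}
$$

At $z=iE$ all terms are positive, so $\ln b_{x,y}(iE)$ is nonnegative and superadditive in the interval. Put $F_L(\Gamma)=\ln b_{0,L}(ie^{-\Gamma})$. Then
$$
F(\Gamma):=\lim_{L\to\infty}L^{-1}[F_L(\Gamma)]_{\rm ens}=\sup_LL^{-1}[F_L(\Gamma)]_{\rm ens}\le\gamma(iE).
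$$

Along any sequence $\Gamma\to\infty$, Skorokhod's representation lets us assume that $X_\Gamma\to Z$ uniformly on $[0,R]$. Choose points that almost attain $D_1(Z;[0,R])$. In Eq. (10), keep only small neighbourhoods of these points, dilated by $\ell$. This shows that
$$
\liminf\Gamma^{-1}F_{R\ell}(\Gamma)\ge2D_1(Z;[0,R]).
$$
Apply Fatou's lemma and let $R\to\infty$. Together with Eq. (9), this gives

$$
F(\Gamma)\sim c_Z\,\Gamma/\ell(\Gamma). \tag{11}
$$

In particular, $F$ is regularly varying with index $1-1/H$.

We now return to real energies. The function $b_{0,L}$ is entire in $z^2$, of order at most $1/2$. Its zeros $\pm E_k$ are simple and real, being the eigenvalues of the self-adjoint problem $u(0)=v(L)=0$. Hadamard's theorem gives $b_{0,L}(z)=\prod_k(1-z^2/E_k^2)$, and hence $F_L(\Gamma)=\sum_k\ln(1+E^2/E_k^2)$.

Let $N_L$ count the $E_k$ in $(0,E]$. For $s>0$, comparison term by term gives

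$$
\begin{aligned}
F_L(\Gamma-s)-F_L(\Gamma)&\ge(2s-\ln2)N_L,\\
F_L(\Gamma+s)-F_L(\Gamma+2s)&\le2sN_L+2e^{-2s}F_L(\Gamma).
\end{aligned} \tag{12}
$$

The second line uses $w\le2\ln(1+w)$ for $0\le w\le1$. Take $s=\epsilon\Gamma$, average, and let $L\to\infty$, $\Gamma\to\infty$ and $\epsilon\to0$ in this order. Regular variation gives $N(E)\sim\frac12(1/H-1)F(\Gamma)/\Gamma$.

For the slice average we use
$$
\int_1^2\ln|1-s^2w|\,ds\ \ge\ \ln(1+w)-C\ln\frac{1+4w}{1+w},\qquad w>0 .
$$
This holds because the integral minus $\ln(1+w)$ is continuous, bounded, and $O(w)$ at $w=0$. Sum over $w=E^2/E_k^2$ and use $\|T_L\|\ge e^{W(L)}|b_{0,L}|$. Then average and let $L\to\infty$, with Eq. (8) providing domination. We obtain
$$
\bar\gamma(E)\ge F(\Gamma)-C\big(F(\Gamma-\ln2)-F(\Gamma)\big)=(1-o(1))F(\Gamma).
$$
With Eqs. (9) and (11), this proves the first result.

**Theorem 1.** *Under condition (S), as $E\to0$,*

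$$
\bar\gamma(E)\sim\sup_{|z|\le2E}\gamma(z)\sim\frac{c_Z\Gamma}{\ell},\qquad
N(E)\sim\frac{1-H}{2H}\,\frac{c_Z}{\ell}. \tag{13}
$$

In particular, $\gamma$ does not vanish identically on any interval $(0,E_0)$.

By the Hatano–Nelson criterion [5], a state becomes extended when $g$ exceeds $\gamma(E)$. The lowest mobility edge at $g>0$ is therefore $E_c=\inf\{E>0:\gamma(E)\ge g\}$. By Eq. (13), it is positive and tends to zero with $g$. Since $\bar\gamma(E_c/2)\le g\le\sup_{|z|\le2E_c}\gamma(z)$, we have

$$
g\sim c_Z\,|\ln E_c|\,/\,\ell(|\ln E_c|)\qquad(g\to0). \tag{14}
$$

When $Z$ is FBM with $[Z(t)^2]_{\rm ens}=t^{2H}$, we write $c_Z=c_H$. This constant also governs the small-scale oscillations of FBM [16]. For Brownian motion, the stretches between successive extrema of depth one have mean duration 1 and mean height 2 [17], so $c_{1/2}=1$.

As a check, consider the telegraphic mass $m=\pm\bar m$ of Ref. [4]. Let the kink distances be independent, with mean $\mu$, variance $\sigma^2>0$ and all moments finite. Each pair of intervals adds to $W$ a centered step of variance $2\bar m^2\sigma^2$. The central limit theorem and the moment bounds for stopped random walks [18] give (S), with Brownian $Z$ and $\ell=\mu\Gamma^2/(\bar m\sigma)^2$. Hence

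$$
1/\bar\gamma(E)\sim\frac{\mu}{\bar m^2\sigma^2}\,|\ln E|, \tag{15}
$$

in accordance with Refs. [2,9].

For exponential distances, $\mu=\sigma=2\lambda$. The prefactor is then $1/2A$ with $A=\bar m^2\lambda$, and it does not depend on $\lambda$ at fixed $A$, as observed in Ref. [4].

For Gaussian distances with $\sigma\ll\mu$, cut off at zero, the decay of the correlation is set by the points where the Laplace transform of the distance law equals $-1$. The leading ones are $s\simeq\pm i\pi/\mu-\pi^2\sigma^2/2\mu^3$. Thus $\lambda\simeq2\mu^3/\pi^2\sigma^2$, and the prefactor in Eq. (15) is linear in $\lambda$. The exponent 0.8 of Ref. [4] was fitted at finite energy and size, outside this limit.

Two telegraphic masses with correlation $|x|^{-\alpha}$, $0<\alpha<1$, satisfy (S) with $Z$ an FBM and $H=1-\alpha/2$.

The first is the model of Ref. [6]. The mass is constant on unit cells, whose origin we take uniformly random. Its heights are moving averages of independent variables uniform on $[-1,1]$, with weights asymptotic to $|j|^{-(1+\alpha)/2}$. Convergence to FBM is Davydov's theorem [19], and Khinchine's inequality gives the moments. Therefore $1/\bar\gamma\propto|\ln E|^{\alpha/(2-\alpha)}$, and the fitted law $E^{-0.5}$ cannot persist as $E\to0$.

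The second is $m=\bar m\,{\rm sgn}\,\chi(x)$, where $\chi$ is a centered Gaussian process with covariance $(1+|x|)^{-\alpha}$. By the arcsine law, ${\rm sgn}\,\chi-\sqrt{2/\pi}\,\chi$ has covariance $O(|x|^{-3\alpha})$, so it does not affect the scaling limit. For the moments we use the inequality $[\prod_j f(\chi_j)]_{\rm ens}\le\prod_j[f(\chi_j)^p]_{\rm ens}^{1/p}$. It holds for $f\ge0$ and standard Gaussians whose covariance matrix has norm at most $p$ [20]. For $n$ points at unit spacing we may take $p=Cn^{1-\alpha}$. The choice $f=e^{t\,{\rm sgn}}$ then bounds the generating function of the sum of signs by $\exp(Ct^2n^{2H})$, and Minkowski's inequality transfers the moment bounds to $W$.

## III. Gaussian-distributed mass: Correlation exponent vs. localization lengths

Theorem 1 leaves open that resonances reduce $\gamma$ at particular energies, and it says nothing about rare samples. We settle both points under the following condition.

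**(G)** The mass is centered and Gaussian, with $[m(x)m(0)]_{\rm ens}=\int e^{ikx}S(k)\,dk/2\pi$. The function $S$ is positive and continuous for $k\ne0$, and regularly varying at $k=0$ with index $1-2H$, where $0<H<1$. For $|k|\ge1$ it satisfies $c|k|^{-p_0}\le S(k)\le C|k|^{1-2\beta}$, with some $p_0,\beta>0$.

White noise, fractional Gaussian noise and exponential correlations are included. So is $(1+|x|)^{-\alpha}$ for every $\alpha>0$, whose spectrum is proportional to $\int_0^\infty s^\alpha e^{-s}(s^2+k^2)^{-1}ds$.

We may assume $\beta<\min(H,1-H)$. Potter's bounds [14] and the upper bound in (G) give $S(k/x)/S(1/x)\le C(|k|^{2\beta-1}+|k|^{1-2\beta})$ for large $x$. By dominated convergence, $[W(x)^2]_{\rm ens}$ is asymptotic to a constant times $xS(1/x)$. Define $\ell(h)$ by $[W(\ell(h))^2]_{\rm ens}\sim h^2$. The derivative of $X=X_\Gamma$ then has spectrum $S_\Gamma(k)=\ell\,\Gamma^{-2}S(k/\ell)$, and

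$$
S_\Gamma(k)\le C\big(|k|^{2\beta-1}+|k|^{1-2\beta}\big),\qquad S_\Gamma(k)\to S_\infty(k)\propto|k|^{1-2H}. \tag{16}
$$

Hence (S) holds, and $Z$ is FBM. The Cameron–Martin norm for $W$ is $\|\Phi\|_*^2=\int|\widehat{\Phi'}|^2S^{-1}dk/2\pi$. For $X$, replace $S$ by $S_\Gamma$.

We begin with the resonances. Let $L=n\ell$ with $n$ an integer, fix $Q\ge1$, and put
$$
\Lambda=\lceil\Gamma\rceil\ell,\qquad h=\Gamma-\ln(10\Lambda)=\Gamma-O(\ln\Gamma).
$$
Divide $[0,L)$ into $n$ half-open cells of length $\ell$. A *pattern* consists of:

- an integer $d_i\ge1$ for each cell, which divides it into $2^{d_i}$ equal mesh intervals;
- a partition of $[0,L]$ at mesh points into pieces of length at most $\Lambda$;
- a sign $\tau_j$ for each piece.

The pattern *fits* $W$ if $W$ oscillates by at most 1 on every mesh interval and $\tau_jW$ has no fall larger than $h$ on the $j$th piece. Let $n_i$ be the number of pieces starting in cell $i$, and put $K=\sum_i(n_i+1)d_i$. Counting starting points and signs gives

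$$
\sum_{\rm patterns}8^{-K}\le\Big(\sum_{d\ge1}\sum_{k\ge0}2^{(d+1)k}\,8^{-d(k+1)}\Big)^n\le1. \tag{17}
$$

Fix a pattern and the solution with $\psi(0)=(0,1)$. Suppose that the pattern fits, and consider a piece $[x,y]$ starting in cell $i$. By the symmetry $(u,v,W)\to(v,-u,-W)$, we may take its sign positive. Its first mesh interval has length $\delta\ge2^{-d_i}$. Iteration of Eq. (3) gives

$$
v(y)=e^{W(y)-W(x)}b_{x,y}\big(v(x)-r\,u(x)\big),\qquad
r=\frac{E}{b_{x,y}}\int_x^ye^{-2(W(s)-W(x))}b_{s,y}\,ds. \tag{18}
$$

Since $Ee^h\Lambda=1/10$, Eq. (10) yields $|b_{s,y}-1|\le\cosh(0.1)-1<0.01$. In particular, $r\ge cE\delta$. Consequently

$$
|\psi(y)|\ge c\,2^{-d_i}E\,e^{W(y)-W(x)}\,\zeta\,|\psi(x)|,\qquad
\zeta=\frac{|v(x)-ru(x)|}{|v(x)|+r|u(x)|}. \tag{19}
$$

A resonance is a small value of $\zeta$.

Let $\Phi$ be a smooth nondecreasing step of fixed shape, scaled to rise from 0 to 1 on $[x,x+\delta/2]$. Replace $W$ by $W+\eta\Phi$, keeping $\eta$ in the range where the pattern fits. Differentiation in $\eta$ multiplies each integrand in Eq. (10) by a number in $[-2,0]$, so $|\partial_\eta b_{s,y}|\le0.02$.

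Because $W$ oscillates by at most 1 on $[x,x+\delta]$, the region $s\ge x+\delta/2$ carries at least the fraction $1/(1+e^2)$ of $\int_x^ye^{-2W}$. Therefore

$$
\partial_\eta\ln r\le-\frac1{1.01}\Big(\frac{1.98}{1+e^2}-0.02\Big)+\frac{0.02}{0.99}<-\frac1{10}. \tag{20}
$$

Also, $1/S$ is integrable at zero and grows at most polynomially. Hence $\|\Phi\|_*\le e^{Cd_i}$.

Take one step $\Phi_j$ for each piece. Gaussian conditioning gives $W=W^\perp+\sum_j\eta_j\Phi_j$, where the vector $\eta$ is independent of $W^\perp$. Its inverse covariance is the Gram matrix of the $\Phi_j$. By Hadamard's determinant inequality, its density is at most $\prod_j\|\Phi_j\|_*\le e^{CK}$.

For fixed $W^\perp$, the increments of $W$ in piece $j$ depend only on $\eta_j$. The fitting conditions are convex, so they restrict each $\eta_j$ to an interval. The condition on the first mesh interval makes its length at most 2.

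The value of $\psi$ at the start of piece $j$ depends only on the earlier variables. Moreover,
$$
\zeta_j\ge\tanh\Big(\tfrac12\big|\ln r_j-\ln|v/u|\big|\Big),
$$
with $\zeta_j=1$ if $uv=0$. By Eq. (20), the integral of $\zeta_j^{-1/2}$ over the allowed $\eta_j$ is therefore bounded by an absolute constant. Integrating from the last piece to the first, we get
$$
\Big[\mathbf 1_{\rm fit}\prod_j\zeta_j^{-1/2}\Big]_{\rm ens}\le e^{CK}.
$$

Apply Markov's inequality at the level $e^{Qn}8^Ke^{CK}$, sum over patterns with Eq. (17), and multiply the bounds (19). With probability at least $1-e^{-Qn}$, *every* pattern that fits satisfies

$$
\ln\|T_L(E)\|\ge\sum_j(\tau_j\Delta_jW-\Gamma)-CK-2Qn, \tag{21}
$$

where $\Delta_jW$ is the increment over piece $j$. We are thus free to choose the pattern after seeing $W$.

To keep $K$ small we need to control the oscillations of $X$. Put $p_1=(1+2\beta)/\theta$. The paths $f$ with $\sum_{i<n}\|f\|_{\theta,i}^{p_1}\le Cn$ have probability at least $1/2$ under the law of $X$. Borell's inequality [21] states that enlarging such a set by the Cameron–Martin ball of radius $s$ raises its probability to at least $1-e^{-s^2/2}$. So, with probability at least $1-e^{-Qn}$, we have $X=f+\varphi$ with $f$ as above and $\|\varphi\|_*^2\le2Qn$.

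Split $\varphi=\varphi_0+\varphi_1$ into the frequencies $|k|\le1$ and $|k|>1$, and define
$$
\mathcal E(I)=\iint_{I\times I}\frac{|\varphi_1(s)-\varphi_1(t)|^2}{|s-t|^{2+2\beta}}\,ds\,dt,\qquad
M_i=1+\|f\|_{\theta,i}^{p_1}+\int_{I_i}|\varphi_0''|^2+\mathcal E(I_i).
$$
By Eq. (16), $k^2S_\Gamma\le C$ for $|k|\le1$ and $|k|^{2\beta-1}S_\Gamma\le C$ for $|k|>1$. Plancherel's theorem then bounds $\int|\varphi_0''|^2+\mathcal E(\mathbb R)$ by $C\|\varphi\|_*^2$. Hence

$$
\sum_{i<n}M_i\le CQn. \tag{22}
$$

On $I_i$ we subtract the drift $a_i=\varphi_0'(i)$, which may be large, and write
$$
X-a_it=f+(\varphi_0-a_it)+\varphi_1 .
$$
The middle term has Lipschitz constant at most $M_i^{1/2}$. The last obeys the Sobolev inequality $|\varphi_1(t)-\varphi_1(s)|^2\le C|t-s|^{2\beta}\mathcal E([s,t])$. Thus $\|X-a_it\|_{\theta,i}\le CM_i$. With $y_i=|X(i+1)-X(i)|$, this gives $|a_i|\le y_i+CM_i$ and

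$$
\|X\|_{\theta,i}\le CM_i+y_i. \tag{23}
$$

Put $\omega=1/(1+2\beta)$, which lies in $(1/2,1)$. Each of the three terms changes by $1/6$ or more on at most $CM_i^\omega$ nonoverlapping subintervals of $I_i$. For the first two, the Hölder and Lipschitz bounds give a lower bound on the length of such a subinterval. For the third, each such subinterval $I$ satisfies $1\le C|I|^{1-\omega}\mathcal E(I)^\omega$, and we sum using Hölder's inequality.

It follows that $X$ makes at most $CM_i^\omega$ alternating rises and falls of size $1/2$ or more in $I_i$. Indeed, every second one opposes the drift, and across it $X-a_it$ changes by at least $1/2$.

We can now choose the pattern. Let $d_i\ge1$ be the smallest integer for which the mesh condition holds. By Eq. (23), $d_i\le C\ln(\Gamma(M_i+y_i))$. Give the mesh intervals $e$ the signs that maximize

$$
\sum_e\tau_e\Delta_eW-(h-2)J_0, \tag{24}
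$$

where $J_0$ is the number of sign changes. The maximizer has three properties.

1. Within a run of equal signs, $\tau W$ has no fall larger than $h-2$ between mesh points. Otherwise reversing the signs there would increase (24). Hence it has no fall larger than $h$ at all.
2. Every run other than the first and last has $\tau\Delta W\ge h-2\ge\Gamma/2$. Otherwise reversing that run would increase (24).
3. The maximum is at least $V_\Gamma:=V_\Gamma(W;[0,L])$. To see this, move the points in Eq. (5) leftwards to the mesh, which changes each fall by at most 2, and put minus signs on the resulting intervals. This gives the lower bound $W(L)+2D_\Gamma(W)$. In the same way we get $-W(L)+2D_\Gamma(-W)$, and we average the two.

Take the runs as pieces, and cut them also at the multiples of $\Lambda$. By property 1 the pattern fits. By property 2, $n_i\le CM_i^\omega$, so $J_0\le CQn$. There are at most $J_0+1+n/\Gamma$ pieces, and property 3 gives
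$$
\sum_j(\tau_j\Delta_jW-\Gamma)\ge V_\Gamma-CQn\ln\Gamma-\Gamma .
$$
Finally, $M^\omega\ln(M+y)\le CM+y$ for $M\ge1$, and $\sum_iy_i\le n+V_\Gamma/\Gamma$. These give $K\le CQn\ln\Gamma+CV_\Gamma/\Gamma$.

Inserting both bounds in Eq. (21), we conclude that for all small $E$ and all $n$, with probability at least $1-2e^{-Qn}$,

$$
\ln\|T_L(E)\|\ge\Big(1-\frac C\Gamma\Big)V_\Gamma(W;[0,L])-CQn\ln\Gamma-\Gamma. \tag{25}
$$

The typical length follows at once. As $n\to\infty$, Kingman's theorem turns Eq. (25) into $\gamma(E)\ge(1-C/\Gamma)\nu(\Gamma)-C(\ln\Gamma)/\ell$. By Eqs. (7) and (9),

$$
\gamma(E)\sim c_H\,\Gamma/\ell, \tag{26}
$$

with no average over energy.

For the mean length we use three published facts.

- Li and Linde [22] proved that there is $\kappa_H\in(0,\infty)$ such that, for each $\rho>0$,
$$
\lim_{R\to\infty}R^{-1}\ln\mathbb P\Big(\sup_{[0,R]}|Z|\le\rho\Big)=-\kappa_H\,\rho^{-1/H}. \tag{27}
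$$
- Symmetric convex events of a centered Gaussian vector are positively correlated (Royen [23]).
- The probability of such an event does not increase when the vector is shifted, deterministically or independently (Anderson [24]).

The last two extend to suprema of continuous processes by approximation. The chaining and spectral comparison used below are customary in small-ball theory [25].

Fix $q>0$, a small $\epsilon>0$ and an integer $R$. Let $E\to0$ and $L/(\Gamma\ell)\to\infty$. Changing $\ell$ by a factor $1+o(1)$ preserves Eq. (16), and hence Eq. (25). We may therefore assume that $n=L/\ell=JR$ with $J$ an integer. For $0\le j<J$, write
$$
\rho_j(Y)=\sup_{0\le t\le R}|Y(jR+t)-Y(jR)| .
$$

For $Y=X$ or $Y=Z$ we have

$$
\mathbb P\big(|Y(jR)|\le\epsilon\ \text{for all }j\le J\big)\ge(c\epsilon/R)^{2J}. \tag{28}
$$

Indeed, $Y(jR)$ is a sum of increments over dyadic intervals of length $2^kR$, at most one for each $k\ge0$. There are at most $2^{-k}J$ such intervals in $[0,n]$, and each increment has standard deviation at most $2^{k+1}R$. It is smaller than $\epsilon2^{-k-1}$ in modulus with probability at least $c\epsilon4^{-k}/R$. Multiplying these probabilities by Royen's inequality gives Eq. (28).

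To bound the transmission from below, suppose that $|X|\le\frac12-\epsilon$ on $[0,n]$. Then the coefficients in Eq. (3) are at most $E^{2\epsilon}$, so $\ln\|T_L\|\le\Gamma+E^{2\epsilon}L=o(n)$. By Royen's inequality and Eq. (28), this event has probability at least
$$
(c\epsilon/R)^{2J}\,\mathbb P\big(\rho_0(X)\le\tfrac12-2\epsilon\big)^J .
$$
Since $X\to Z$ in law,

$$
\liminf\frac{\ln[\|T_L\|^{-q}]_{\rm ens}}n\ge\frac1R\ln\mathbb P\big(\rho_0(Z)\le\tfrac12-3\epsilon\big)-\frac CR\ln\frac R\epsilon. \tag{29}
$$

For the upper bound, take $Q>2^{1/H}\kappa_H$. Equation (25) gives, for small $E$,

$$
[\|T_L\|^{-q}]_{\rm ens}\le2e^{-Qn}+e^{-qn\sqrt\Gamma}+\mathbb P\big(V_\Gamma\le4n\sqrt\Gamma\big). \tag{30}
$$

Each block $[jR,(j+1)R]$ on which $X$ oscillates by more than $1+\epsilon$ contributes at least $\epsilon\Gamma$ to $V_\Gamma$. On the last event in Eq. (30), there are therefore at most $4n/(\epsilon\sqrt\Gamma)=o(J)$ such blocks. The set $\mathcal J$ of the other blocks can be chosen in $e^{o(J)}$ ways.

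On a block in $\mathcal J$, the function $X-X(jR)$ stays within $\frac12+\epsilon$ of some point of $\epsilon\mathbb Z\cap[-1,1]$. We sum over these points and remove the shifts by Anderson's inequality:

$$
\mathbb P\big(V_\Gamma\le4n\sqrt\Gamma\big)\le e^{o(J)}(3/\epsilon)^J\max_{\mathcal J}\mathbb P\big(\rho_j(X)\le\tfrac12+\epsilon,\ j\in\mathcal J\big). \tag{31}
$$

In law, $X=Y+\tilde X$ and $Z=Y+\tilde Z$ with independent summands, where the derivative of $Y$ has spectrum $\min(S_\Gamma,S_\infty)$. The spectrum of the derivative of $\tilde Z$ tends to zero and is bounded by $S_\infty$. By dominated convergence and Kolmogorov's criterion, $\mathbb P(\rho_0(\tilde Z)\le\epsilon)\ge\frac12$ for small $E$. Thus
$$
\begin{aligned}
\mathbb P\big(\rho_j(X)\le\tfrac12+\epsilon,\ j\in\mathcal J\big)
&\le\mathbb P\big(\rho_j(Y)\le\tfrac12+\epsilon,\ j\in\mathcal J\big)\\
&\le2^J\,\mathbb P\big(\rho_j(Z)\le\tfrac12+2\epsilon,\ j\in\mathcal J\big)\\
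&\le e^{o(J)}\,2^J(R/c\epsilon)^{2J}\,\mathbb P\Big(\sup_{[0,n]}|Z|\le\tfrac12+3\epsilon\Big).
\end{aligned}
$$
The first step is Anderson's inequality. The second is Royen's inequality for $\tilde Z$. The third is Royen's inequality for $Z$, used to add the $o(J)$ missing blocks and the event (28).

Combining this with Eqs. (27), (30) and (31), we get

$$
\limsup\frac{\ln[\|T_L\|^{-q}]_{\rm ens}}n\le-\kappa_H\big(\tfrac12+3\epsilon\big)^{-1/H}+\frac CR\ln\frac R\epsilon. \tag{32}
$$

Let $R\to\infty$ and then $\epsilon\to0$. Both (29) and (32) tend to $-2^{1/H}\kappa_H$. This proves the second result.

**Theorem 2.** *Under condition (G), all three formulas (1) hold as $E\to0$. More precisely, for every fixed $q>0$,*

$$
\ln[\|T_L(E)\|^{-q}]_{\rm ens}\sim-2^{1/H}\kappa_H\,\frac L\ell \tag{33}
$$

*whenever $E\to0$ and $L/(\ell|\ln E|)\to\infty$.*

It remains to express $\ell$ through the correlation, using $[W(x)^2]_{\rm ens}=2\int_0^x(x-y)[m(y)m(0)]_{\rm ens}\,dy$. Table 1 shows the outcome for masses satisfying (G). In its last row, $H=1-\alpha/2$ and $B_\alpha=\big((1-\alpha)(2-\alpha)/2B\big)^{1/(2-\alpha)}$.

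**Table 1.** Leading behaviour as $\Gamma=|\ln E|\to\infty$.

| Correlation of the mass | $\xi_t$ | $\xi_m$ |
|---|---|---|
| integrable, with integral $2A>0$ | $\Gamma/2A$ | $\Gamma^2/(\pi^2A)$ |
| $\sim B/x$ | $\Gamma/(4B\ln\Gamma)$ | $\Gamma^2/(2\pi^2B\ln\Gamma)$ |
| $\sim Bx^{-\alpha}$, $0<\alpha<1$ | $(B_\alpha/c_H)\,\Gamma^{\alpha/(2-\alpha)}$ | $B_\alpha(2^{1/H}\kappa_H)^{-1}\,\Gamma^{2/(2-\alpha)}$ |

The value of $\xi_m$ in the first row agrees, including its prefactor, with the leading term obtained from the averaged Green function in Ref. [3].

For $0<\alpha<1$, the constants $B$ and $c_H$ cancel between $N$ and $\xi_t$, and Eq. (14) can be inverted:

$$
\lim_{E\to0}N(E)\,\xi_t(E)\,|\ln E|=\frac{\alpha}{2(2-\alpha)},\qquad
|\ln E_c|\sim\Big(\frac{c_H}{B_\alpha\,g}\Big)^{(2-\alpha)/\alpha}. \tag{34}
$$

## IV. Conclusion

We have determined the band-center singularities of the RMDF when the integrated mass has any scaling exponent $0<H<1$. The density of states and the typical length are fixed by the truncated variation of $\int m\,dx$. The mean length is fixed by the probability that this integral stays in a strip of width $|\ln E|$. Correlations that decay more slowly than $1/|x|$ change all three exponents and shorten both lengths. For the Gaussian masses considered, both lengths are finite at every small nonzero energy.

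The theorems concern the neighbourhood of $E=0$ only. The mean length has been obtained for Gaussian masses and from the transmission, and we have not shown that the averaged Green function decays at the same rate. We know no closed form for $c_H$ or $\kappa_H$ when $H\neq1/2$. The first relation in Eq. (34) contains neither constant, so it can be compared with numerical data without fitting.

## References

1. F. J. Dyson, Phys. Rev. **92**, 1331 (1953).
2. G. Theodorou and M. H. Cohen, Phys. Rev. B **13**, 4597 (1976); T. P. Eggarter and R. Riedinger, Phys. Rev. B **18**, 569 (1978); A. Comtet, J. Desbois and C. Monthus, Ann. Phys. **239**, 312 (1995).
3. L. Balents and M. P. A. Fisher, Phys. Rev. B **56**, 12970 (1997); I. Ichinose and M. Kimura, Nucl. Phys. B **554**, 627 (1999).
4. K. Takeda and I. Ichinose, arXiv:cond-mat/0105235.
5. N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).
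6. K. Takeda and I. Ichinose, arXiv:cond-mat/0204283.
7. H. Rieger and F. Iglói, Phys. Rev. Lett. **83**, 3741 (1999).
8. M. Kotowski and B. Virág, Commun. Math. Phys. **352**, 905 (2017).
9. J. De Moor, C. Sadel and H. Schulz-Baldes, arXiv:2411.11063.
10. G. Giacomin and R. L. Greenblatt, arXiv:2105.00018; O. Collin, G. Giacomin, R. L. Greenblatt and Y. Hu, arXiv:2501.08797; O. Collin, arXiv:2511.18912.
11. D. S. Fisher, Phys. Rev. B **51**, 6411 (1995).
12. D. J. Thouless, J. Phys. C **5**, 77 (1972).
13. F. Wegner, Z. Phys. B **44**, 9 (1981); M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).
14. N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).
15. R. M. Łochowski, Colloq. Math. **132**, 121 (2013).
16. J. Picard, arXiv:0705.2128; P. Das, R. Łochowski, T. Matsuda and N. Perkowski, arXiv:2308.08274.
17. J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII* (Springer, 1989), p. 239.
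18. A. Gut, *Stopped Random Walks*, 2nd ed. (Springer, 2009).
19. Yu. A. Davydov, Theory Probab. Appl. **15**, 487 (1970).
20. W.-K. Chen, N. Dafnis and G. Paouris, Adv. Math. **280**, 643 (2015).
21. C. Borell, Invent. Math. **30**, 207 (1975).
22. W. V. Li and W. Linde, C. R. Acad. Sci. Paris Sér. I **326**, 1329 (1998).
23. T. Royen, Far East J. Theor. Stat. **48**, 139 (2014).
24. T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
25. W. V. Li and Q.-M. Shao, in *Handbook of Statistics*, Vol. 19 (Elsevier, 2001), p. 533; F. Aurzada and M. A. Lifshits, Theory Probab. Appl. **61**, 540 (2017).
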